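\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defis}[thm]{Definitions}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\kk{{\Bbbk}}
\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\Ga{{\mathbb G_{\mathrm a}}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}
\def\fG{{\mathfrak G}}
\def\bB{{\mathbf B}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\bN{{\mathbf N}}
\def\bY{{\mathbf Y}}
\def\bZ{{\mathbf Z}}
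\def\p{\partial}
\def\fin{{\mathrm{fin}}}
\def\red{{\mathrm{red}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Borel subalgebras]{Borel subalgebras without the integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine variety. By a theorem of Arzhantsev and Zaidenberg, the Borel subgroups of $\Aut(X)$ correspond to the locally integrable Borel subalgebras of $\Lie(\Aut(X))$, a class defined through the action on $\cO(X)$. We show that this class depends only on the abstract Lie algebra. Its members are maximal solvable subalgebras exactly when $\Aut^\circ(X)$ is solvable or $X$ is the affine plane. Allowing non-reduced subgroups, we obtain a correspondence that covers all Borel subalgebras and all affine ind-groups. Finally, the Lie algebra detects the conjugacy of Borel subgroups if $X$ is normal and has no invariant hypersurface, but not in general.
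\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
The ground field $\kk$ is algebraically closed of characteristic zero, and $X$, $Y$ are irreducible affine varieties over $\kk$. We write $\Aut^\circ(X)$ for the identity component of the ind-group $\Aut(X)$, and
\[\fg_X=\Lie(\Aut(X))\subset\Der(\cO(X))\]
for its Lie algebra, see \cite{FK18}.

A \emph{Borel subgroup} of an ind-group is a subgroup that is maximal among the connected solvable ones. A \emph{Borel subalgebra} is a subalgebra that is maximal among the solvable ones. For an affine algebraic group, taking tangent algebras matches the former with the latter. Arzhantsev and Zaidenberg \cite{AZ25} observed that for $\Aut(X)$ this fails in both directions, and they found a substitute. A subalgebra of $\Der(\cO(X))$ is \emph{locally finite} if $\cO(X)$ is a union of finite dimensional invariant subspaces. It is \emph{locally integrable} if it is the union of an ascending sequence of locally finite subalgebras. Their main theorem \cite[Theorems~1.3 and~3.4]{AZ25} says that $\cB\mapsto\Lie(\cB)$ identifies the Borel subgroups of $\Aut(X)$ with the subalgebras of $\fg_X$ that are maximal among the solvable locally integrable ones.

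The integrability condition has since been relaxed. Chitayat, Daigle and Regeta \cite{CDR26a} proved that it holds for any solvable subalgebra consisting of locally finite derivations. It even suffices that the subalgebra be generated by such derivations. This is due to Zaidenberg \cite{Zai26} for the plane and to Belabbas \cite[Theorem~D]{Bel26} in general; see \cite{PZ26} for another proof. A further description, by de Jonqui\`eres-like algebras of locally nilpotent derivations, is given in \cite[Theorem~D]{CDR26b}. All these descriptions use the action on $\cO(X)$. Our first result uses only the Lie bracket.

\begin{defis}
An element $\delta$ of a Lie algebra $\fg$ is \emph{$\ad$-finite} if the operator $\ad(\delta)$ is locally finite on $\fg$. As in \cite{KZ24}, a Lie algebra is \emph{nested} if it is the union of an ascending sequence of finite dimensional subalgebras.
\end{defis}

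\begin{thm}\label{thm:A}\
\begin{enumerate}
\item[$(a)$] An element of $\fg_X$ is a locally finite derivation of $\cO(X)$ if and only if it is $\ad$-finite in $\fg_X$.
\item[$(b)$] The map $\cB\mapsto\Lie(\cB)$ is an $\Aut(X)$-equivariant bijection between the Borel subgroups of $\Aut(X)$ and the maximal elements among the solvable subalgebras generated by $\ad$-finite elements of $\fg_X$.
\end{enumerate}
In particular, any isomorphism of abstract Lie algebras $\fg_X\to\fg_Y$ induces a bijection between the Borel subgroups of $\Aut(X)$ and those of $\Aut(Y)$.
\end{thm}

For groups acting on the whole of $\Der(\cO(X))$, a statement in the spirit of (a) is \cite[Proposition~6.4.6]{FK18}. The difficulty here is that $\fg_X$ is not an $\cO(X)$-module in general.

Next we determine when $\Lie(\cB)$ is a Borel subalgebra in the proper sense. By \cite[Theorem~1.1]{AZ25}, this is so for the triangular subgroup of $\Aut(\AA^2)$, but not for that of $\Aut(\AA^3)$. It also fails for certain toric surfaces, see \cite[Section~5.2]{AZ25}. The plane turns out to be the only nontrivial case.

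\begin{thm}\label{thm:B}
Let $\cB$ be any Borel subgroup of $\Aut(X)$.
\begin{enumerate}
\item[$(a)$] $\Lie(\cB)$ is maximal among the nested solvable subalgebras of $\fg_X$. If $X$ admits a nontrivial $\Ga$-action, then it is maximal among those of $\Der(\cO(X))$.
\item[$(b)$] $\Lie(\cB)$ is a Borel subalgebra of $\fg_X$ if and only if either $\Aut^\circ(X)$ is solvable or $X\simeq\AA^2$.
\end{enumerate}
\end{thm}

Thus, for $\AA^n$ with $n\ge3$, no Borel subalgebra at all is the Lie algebra of a Borel subgroup. The explanation is that a subgroup scheme of an ind-group need not be reduced, even in characteristic zero. By a \emph{Borel subgroup scheme} we mean a maximal connected solvable closed subgroup ind-scheme, see Definitions~\ref{def:scheme}. With this notion the integrability condition disappears.

\begin{thm}\label{thm:C}
Let $\fG$ be any affine ind-group, for instance $\fG=\Aut(X)$. Then $\bB\mapsto\Lie(\bB)$ is a $\fG$-equivariant bijection between the Borel subgroup schemes of $\fG$ and all the Borel subalgebras of $\Lie(\fG)$.
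\end{thm}

Corollary~\ref{cor:red} relates this correspondence to that of Theorem~\ref{thm:A}.

In view of Theorem~\ref{thm:A}, one would like to read off from $\fg_X$ the conjugacy classes of Borel subgroups as well. This is often possible, but not always.

\begin{thm}\label{thm:D}\
\begin{enumerate}
\item[$(a)$] Suppose that $X$ is normal and contains no $\Aut(X)$-invariant hypersurface. Then two Borel subgroups of $\Aut(X)$ are conjugate if and only if their Lie algebras lie in the same orbit of the group $\Aut(\fg_X)$ of Lie algebra automorphisms.
\item[$(b)$] There is a smooth affine threefold $X$ such that a single $\Aut(\fg_X)$-orbit contains the Lie algebras of infinitely many pairwise non-conjugate Borel subgroups.
\end{enumerate}
\end{thm}

Part (a) applies whenever $X$ is normal and $\Aut(X)$ is transitive on the smooth locus. This includes all normal affine toric varieties, see \cite{AKZ12}.

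Section~\ref{sec:2} collects the results we rely on, among them recent theorems from \cite{Bel26,CKRVS26,Per26,PZ26}. Theorems~\ref{thm:A}--\ref{thm:D} are proved, in this order, in Sections~\ref{sec:3}--\ref{sec:6}.

\section{Preliminaries}\label{sec:2}
We put $A=\cO(X)$, $F=\kk(X)$ and $\fg=\fg_X$. We identify $\Aut(X)$ with the automorphism group of $A$, so that $\Ad(g)\delta=g\delta g^{-1}$.

\subsection{Solvable subgroups and their Lie algebras}
Algebraic subgroups of $\Aut(X)$ act locally finitely and rationally on $A$ and on $\Der(A)$. A locally finite derivation $\delta$ is tangent to a smallest algebraic subgroup $G_\delta$, which is connected \cite[Proposition~7.6.1]{FK18}. In particular $\delta\in\fg$. The Jordan components $\delta_{\rm s},\delta_{\rm n}$ are derivations, and $\ad(\delta)$ is locally finite on $\Der(A)$ with Jordan components $\ad(\delta_{\rm s}),\ad(\delta_{\rm n})$, see \cite[Lemmas~1.6.3 and~1.7.1]{KZ24}.

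\begin{thm}\label{thm:known}\
\begin{enumerate}
\item[$(a)$] {\rm(\cite{CKRVS26}; see \cite[Section~2.2 and Lemma~3.1]{AZ25})} A closed connected solvable subgroup of $\Aut(X)$, in particular a Borel subgroup, has the form $\varinjlim(T\ltimes U_i)$, where $T$ is a torus and $U_1\subset U_2\subset\cdots$ are unipotent algebraic groups. Its Lie algebra is $\Lie(T)\oplus\bigcup_i\Lie(U_i)$ and consists of locally finite derivations.
\item[$(b)$] {\rm(\cite[Theorem~D]{Bel26}, \cite[Corollary~1.4]{PZ26}, \cite[Section~3]{AZ25})} Every solvable subalgebra of $\Der(A)$ generated by locally finite derivations is locally integrable and lies in a maximal subalgebra of this kind. The map $\cB\mapsto\Lie(\cB)$ is a bijection from the Borel subgroups of $\Aut(X)$ onto these maximal subalgebras.
\item[$(c)$] {\rm(\cite[Theorem~1.1]{PZ26})} A connected ind-group is solvable if and only if its Lie algebra is.
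\item[$(d)$] {\rm(\cite[Theorems~1.2 and~1.3]{Per26})} If all nonzero locally nilpotent derivations of $A$ have the same kernel, or if there are none, then $\Aut^\circ(X)$ is a semidirect product of a torus and an abelian group. In particular, it is solvable.
\end{enumerate}
\end{thm}

We also need a standard lemma, cf. \cite[Corollary~7.2.7]{FK18}.

\begin{lem}\label{lem:stable}
Let $V$ be a regular representation, of at most countable dimension, of a connected ind-group $G$. A subspace $W\subset V$ is $G$-stable if and only if it is $\Lie(G)$-stable.
\end{lem}

\begin{proof}
One implication follows by differentiating the orbit maps. Conversely, let $W$ be $\Lie(G)$-stable, $w\in W$ and $g\in G$. By \cite[Proposition~2.2.1]{FK18} there is a morphism $\alpha$ from a smooth irreducible curve to $G$ whose image contains $e=\alpha(o)$ and $g$. In a local parameter $t$ at $o$, the function $v=\alpha\cdot w$ satisfies $dv/dt=\omega\cdot v$, where $\omega=(d\alpha/dt)\alpha^{-1}$ is regular near $o$ with values in $\Lie(G)$. By induction, all derivatives of $v$ at $o$ lie in $W$. So $v$ vanishes identically modulo $W$, and $gw\in W$.
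\end{proof}

\subsection{Locally nilpotent derivations}
The abbreviation LND stands for a \emph{nonzero} locally nilpotent derivation. Two LNDs are \emph{equivalent} if their kernels coincide; otherwise neither kernel contains the other. For this and for the facts below, see \cite[Chapter~1]{Fre17}.

\begin{nota}\label{nota:lnd}
For an LND $D$ of $A$ we let $C_D=\ker D$ and $K_D=\Frac(C_D)$. If $r\in A$ and $h=D(r)\in C_D\setminus\{0\}$, then
\begin{equation}\label{eq:slice}
A[h^{-1}]=C_D[h^{-1}][r].
\end{equation}
With $s=r/h$ we get $K_D\otimes_{C_D}A=K_D[s]$ and $D=\p/\p s$. The abelian Lie algebra
\[\fr_D=K_DD\cap\Der(A)\subset\fg\]
consists of $0$ and the LNDs equivalent to $D$. It contains the \emph{replicas} $fD$, where $f\in C_D$.

Let $R\subset A$ be the subalgebra generated by all the $C_D$, and let
\[\Pi=\{D(r)\mid D\text{ is an LND},\ r\in R,\ D(r)\ne0,\ D^2(r)=0\}\subset R.\]
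Both $R$ and $\Pi$ are $\Aut(X)$-stable.
\end{nota}

\begin{lem}\label{lem:lnd}
Let $D$ be an LND of $A$.
\begin{enumerate}
\item[$(a)$] The centralizer of $C_DD$ in $\Der(F)$ is $K_DD$.
\end{enumerate}
Suppose that there is an LND $D'$ not equivalent to $D$. Then the following hold.
\begin{enumerate}
\item[$(b)$] Some replica of $D'$ does not preserve $C_D$.
\item[$(c)$] There are infinitely many equivalence classes of LNDs, and no nonzero element of $\Der(F)$ commutes with all LNDs.
\item[$(d)$] $\Pi\neq\emptyset$, and $A[h^{-1}]=R[h^{-1}]$ for all $h\in\Pi$. In particular, $\Frac(R)=F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $[\xi,fD]=\xi(f)D+f[\xi,D]$. So $\xi$ centralizes $C_DD$ if and only if $\xi$ kills $K_D$ and commutes with $D$. This means that $\xi=aD$ with $a\in F$ and $D(a)=0$.

(b) Take $f\in C_D\setminus C_{D'}$ and $g\in C_{D'}\setminus C_D$. If $D'(f)\in C_D$, then $D(gD'(f))=D(g)D'(f)\ne0$. Hence $D'$ or $gD'$ does not preserve $C_D$.

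(c) We may assume that $D'$ does not preserve $C_D$. Suppose that $\exp(tD')$ preserves $C_D$ for some $t\neq0$. For $f\in C_D$ the polynomial $n\mapsto D(\exp(ntD')f)$ then vanishes on the positive integers. So $DD'(f)=0$, a contradiction. Thus the kernels $\exp(tD')(C_D)$, $t\in\kk$, are pairwise distinct. The second claim follows from (a), since $K_DD\cap K_{D'}D'=0$.

(d) By Lemma~\ref{lem:stable}, $D$ preserves $R$. It does not kill $R$, so $\Pi\ne\emptyset$. Now use \eqref{eq:slice}.
\end{proof}

\section{Locally finite and ad-finite derivations}\label{sec:3}
This section contains the proof of Theorem~\ref{thm:A}. Fix $\delta\in\Der(A)$. It acts on $A$, on $F$ and, via $\ad$, on $\Der(A)$. An element of a $\kk[\delta]$-module is called \emph{finite} if it lies in a finite dimensional submodule. The finite elements of $A$ form a $\delta$-stable subalgebra $A_\fin$.

\begin{lem}\label{lem:fin}
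An element $a\in A$ is finite in each of the following cases.
\begin{enumerate}
\item[$(a)$] There is a nonzero $\xi\in\Der(A)$ such that $a^n\xi$ is finite for all $n\ge0$.
\item[$(b)$] There is a nonzero finite dimensional $\delta$-stable subspace $V\subset A$ with $aV\subset A_\fin$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $E\subset\kk[[t]]$ be the algebra with basis $t^je^{\lambda t}$, where $j\ge0$ and $\lambda\in\kk$. An element $m$ of a $\kk[\delta]$-module $M$ is finite if and only if the series $m(t)=\sum_j\delta^j(m)t^j/j!$ lies in $M\otimes E$. By the Leibniz rule, $(a^n\xi)(t)=a(t)^n\xi(t)$. Choose $b\in A$ with $\xi(b)\ne0$, and apply the coefficients of $\xi(t)$ to $b$. This gives a nonzero series $w$ such that
\[a(t)^nw\in F\otimes E\subset F[[t]]\quad\text{for all }n\ge0.\]

The ring $F\otimes E$ is the group algebra of $(\kk,+)$ over $F[t]$. So $w$ and $v=a(t)w$ lie in the group algebra $E_\Lambda=F[t][\Lambda]$ of a finitely generated subgroup $\Lambda\subset\kk$. This is a Laurent polynomial ring over $F[t]$, hence it is factorial. For $n\ge1$ we have $v^n=w^{n-1}\cdot a(t)^nw$, so $w^{n-1}$ divides $v^n$ in $F\otimes E$. The same holds in $E_\Lambda$, because $E_\Lambda$ is a direct summand of the $E_\Lambda$-module $F\otimes E$. As $n$ is arbitrary, $w$ divides $v$ in $E_\Lambda$. Thus $a(t)\in F\otimes E$, and $a$ is finite.

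(b) Multiplication gives an injective $\delta$-equivariant map $A\to\Hom(V,A)$. It sends $a$ into the submodule $V^*\otimes A_\fin$, all of whose elements are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Locally finite derivations are $\ad$-finite, see Section~\ref{sec:2}. Conversely, let $\delta\in\fg$ be $\ad$-finite. By Theorem~\ref{thm:known}(a) and (d), we may assume that $A$ has two non-equivalent LNDs.

If $D$ is an LND and $f\in C_D$, then all the $f^nD$ lie in $\fg$, so they are finite. By Lemma~\ref{lem:fin}(a), $f$ is finite. Hence $R\subset A_\fin$.

The linear span of $\Pi$ is nonzero by Lemma~\ref{lem:lnd}(d), is $\delta$-stable by Lemma~\ref{lem:stable}, and lies in $A_\fin$. So it contains a nonzero finite dimensional $\delta$-stable subspace $W$. Choose $h_1,\ldots,h_l\in\Pi$ whose span contains $W$. Given $a\in A$, there is $m\ge1$ with $h_i^ma\in R$ for all $i$, by Lemma~\ref{lem:lnd}(d). Let $V$ be the span of all products of $lm$ elements of $W$. It is nonzero, finite dimensional and $\delta$-stable. Every monomial of degree $lm$ in the $h_i$ is divisible by some $h_i^m$, so $aV\subset R\subset A_\fin$. By Lemma~\ref{lem:fin}(b), $a$ is finite. This proves (a). Part (b) follows from (a) and Theorem~\ref{thm:known}(b).
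\end{proof}

The next variant involves a single class of LNDs and does not require $\delta\in\fg$.

\begin{lem}\label{lem:oneclass}
Let $D$ be an LND. If $\delta\in\Der(A)$ normalizes $\fr_D$ and acts locally finitely on it, then $\delta$ is locally finite on $A$.
\end{lem}

\begin{proof}
We prove by induction on $d\ge1$ that $\ker D^d\subset A_\fin$. For $d=1$ this follows from Lemma~\ref{lem:fin}(a). Choose a nonzero finite dimensional $\delta$-stable subspace $V\subset\fr_D$. The map
\[A\to\Hom(V,A),\qquad a\mapsto(\xi\mapsto\xi(a)),\]
is $\delta$-equivariant with kernel $C_D$. It sends $a\in\ker D^{d+1}$ into $V^*\otimes\ker D^d\subset V^*\otimes A_\fin$. Hence $P(\delta)a\in C_D\subset A_\fin$ for some nonzero polynomial $P$, and $a$ is finite.
\end{proof}

\begin{rem}
Theorem~\ref{thm:A}(b) does not extend to closed subgroups of $\Aut(X)$. By \cite[Theorem~17.3.1]{FK18}, there is a closed subgroup $G\subset\Aut(\AA^3)$ such that the Nagata derivation $N$ lies in $\Lie(G)$, while $\exp(N)\notin G$. Then $N$ is $\ad$-finite, but by Theorem~\ref{thm:known}(a) it is tangent to no Borel subgroup of $G$.
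\end{rem}

\section{Maximality of the tangent algebras of Borel subgroups}\label{sec:4}
Here we prove Theorem~\ref{thm:B}.

\subsection{Subalgebras containing all replicas}
The following observation is well known.

\begin{lem}\label{lem:module}
If $\eta$ is a nonzero derivation of a $\kk$-domain $C$, then the Lie algebra $C\eta$ is not solvable.
\end{lem}

\begin{proof}
Choose $h$ with $\eta(h)\neq0$. Since $[f\eta,h\eta]-[fh\eta,\eta]=2f\eta(h)\eta$, the derived algebra of $C\eta$ contains $C\eta_1$, where $\eta_1=\eta(h)\eta\ne0$. Now iterate.
\end{proof}

Fix an LND $D$, and write $C=C_D$, $K=K_D$ and $D=\p/\p s$ as in Notation~\ref{nota:lnd}. Let
\[\fn_D=\{\xi\in\Der(A)\mid\xi(C)\subset C\}.\]
We denote the restriction $\fn_D\to\Der(C)$ by a bar. For $\xi\in\fn_D$ and $f\in K$ we have
\[[fD,\xi]=(fp'-\xi(f))D,\quad\text{where}\quad p=\xi(s)\in K[s]\quad\text{and}\quad p'=D(p).\]
Hence $\xi\in\fn_D$ normalizes $\fr_D$ if and only if $\deg p\le1$.

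\begin{lem}\label{lem:replicas}
Let $\fh\subset\Der(A)$ be a subalgebra containing $CD$.
\begin{enumerate}
\item[$(a)$] If $\fh\not\subset\fn_D$, then $\overline{\fh\cap\fn_D}\supset C\eta$ for some nonzero $\eta\in\Der(C)$.
\item[$(b)$] If $\fh$ is solvable, then $\fh\subset\fn_D$ and $\fh$ normalizes $\fr_D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $\xi\in\fh\setminus\fn_D$ and put $\xi_j=\ad(D)^j\xi$. Then $\xi_j|_C=D^j\circ\xi|_C$. This is nonzero for $j=1$ and zero for large $j$. Let $j\ge1$ be the last index for which it is nonzero. Then $\xi_j\in\fn_D$ and $\eta=\bar\xi_j\ne0$. For $f\in C$, the element $[fD,\xi_{j-1}]\in\fh$ restricts to $f\eta$ on $C$.

(b) By (a) and Lemma~\ref{lem:module}, $\fh\subset\fn_D$. Suppose that $\deg\xi(s)\ge2$ for some $\xi\in\fh$. After applying a power of $\ad(D)$, we may assume that $p=\xi(s)=as^2+bs+c$ with $a\neq0$. Then $\fh$ contains
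\[D,\qquad[D,\xi]=(2as+b)D,\qquad[[D,\xi],\xi]=(p'^2-\xi(p'))D=(2a^2s^2+\cdots)D.\]
So the $K$-span of $\fh\cap K[s]D$ contains $KD+KsD+Ks^2D\simeq\mathfrak{sl}(2,K)$. But this span is solvable, because the bracket on $K[s]D$ is $K$-bilinear. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:stab}
Let $L$ be a field of finite transcendence degree over $\kk$, and let $\fu_1\subset\fu_2\subset\cdots$ be subspaces of $\Der(L)$ with union $\fu$. For large $i$, the spaces $\fu_i$ and $\fu$ have the same constants in $L$ and the same centralizer in $\Der(L)$.
\end{lem}

\begin{proof}
The $L$-spans of the $\fu_i$ stabilize, so their fields of constants stabilize to a field $L_0$. For large $i$ the centralizers $Z_i$ of the $\fu_i$ form a descending sequence of $L_0$-spaces. Elements of $Z_i$ that are linearly dependent over $L$ are dependent over $L_0$. Indeed, take a shortest relation, with one coefficient equal to $1$, and apply $\ad(\fu_i)$ to it. Hence $\dim_{L_0}Z_i\le\dim_L\Der(L)<\infty$, and the sequence stabilizes.
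\end{proof}

For the rest of this section, $\cB=\varinjlim(T\ltimes U_i)$ is a Borel subgroup of $\Aut(X)$. We put $\ft=\Lie(T)$, $\fu_i=\Lie(U_i)$, $\fu=\bigcup_i\fu_i$ and $\fb=\Lie(\cB)=\ft\oplus\fu$. The existence part of the next lemma can also be extracted from \cite[Theorem~D]{CDR26b}.

\begin{lem}\label{lem:class}
If $A$ has an LND, then there is an LND $D$ with $\fr_D\subset\fu$. Up to equivalence, it is the only LND with $\fr_D\subset\fb$.
\end{lem}

\begin{proof}
First we find an LND $D$ with $[\fb,D]\subset\kk D$. If $\fu\ne0$, take a $T$-eigenvector in the center of $\fu_i$ for large $i$, and apply Lemma~\ref{lem:stab} with $L=F$. If $\fu=0$, decompose any LND into $T$-weight vectors. The component at a vertex of the convex hull of the weights is again an LND, and we take it for $D$.

Now $\fb$ preserves $C_D$ and normalizes $\fr_D$. So $\fb+\fr_D$ is a solvable subalgebra spanned by locally finite derivations. It equals $\fb$ by Theorem~\ref{thm:known}(b). All LNDs in $\fb$ lie in $\fu$, whence $\fr_D\subset\fu$. Uniqueness follows from Lemma~\ref{lem:lnd}(b), since $\fb$ preserves $C_D$.
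\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(a)}]
If $A$ has no LND, then $\fb=\fg$ by Theorem~\ref{thm:known}(d). Otherwise take $D$ as in Lemma~\ref{lem:class}, and let $\fh\supset\fb$ be a nested solvable subalgebra of $\Der(A)$. Each $\delta\in\fh$ normalizes $\fr_D$ by Lemma~\ref{lem:replicas}(b). It acts locally finitely on $\fr_D\subset\fh$, because $\fh$ is nested. By Lemma~\ref{lem:oneclass}, $\delta$ is locally finite. Hence $\fh=\fb$ by Theorem~\ref{thm:known}(b).
\end{proof}

\subsection{A characterization of the affine plane}
We will use twice the following fact. Let $\theta$ be a locally finite derivation of a $\kk$-domain, $q$ a nonzero element of this domain, and $c$ an element of its fraction field. Then
\begin{equation}\label{eq:eigen}
\theta(q)=cq\ \text{ and }\ \theta(c)=0\quad\Longrightarrow\quad c\in\kk.
\end{equation}
Indeed, $\theta^j(q)=c^jq$, so $c$ is algebraic over $\kk$.

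\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(b)}]
If $\Aut^\circ(X)$ is solvable, then $\fb=\fg$. If $X=\AA^2$, then $\cB$ is conjugate to the triangular subgroup, whose Lie algebra is a Borel subalgebra; see \cite[Theorems~1.1 and~4.1(c)]{AZ25}.

Conversely, suppose that $\fb$ is a Borel subalgebra of $\fg$ and that $\Aut^\circ(X)$ is not solvable. By Theorem~\ref{thm:known}(d) there are two non-equivalent LNDs, so $\dim X\ge2$. Take $D$ as in Lemma~\ref{lem:class}; then $C=C_D\ne\kk$. Put $\fn=\fg\cap\fn_D$. By Lemma~\ref{lem:replicas}(b), $\fb\subset\fn$ and $\fb$ normalizes $\fr_D$. Note that a Borel subalgebra contains every solvable subalgebra that it normalizes.

\smallskip
\emph{Step 1: $\bar\fb$ is a Borel subalgebra of $\bar\fn$.}
The algebra $\fb$ preserves $K+Ks$ and normalizes $KD$. So it normalizes the metabelian subalgebra $\fa=\fg\cap(K+Ks)D$, and hence $\fa\subset\fb$. It suffices to show that $\fa$ is the kernel of $\fn\to\bar\fn$.

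An element of this kernel has the form $pD$ with $p\in K[s]$. Suppose that $\deg p\ge2$. Applying a power of $\ad(D)$, we may assume that $p=as^2+bs+c$ with $a\ne0$. For every $f\in C$, the derivation $\theta=[fD,pD]=fp'D$ lies in $\fa\subset\fb$, so it is locally finite. Choose a nonzero $q\in Cp'\cap A$. Then $\theta(q)=2afq$, and \eqref{eq:eigen} gives $af\in\kk$. This cannot hold for all $f\in C$, since $C\neq\kk$.

\smallskip
\emph{Step 2: there is an LND $\eta$ of $C$ with $C\eta\subset\bar\fn$ and $[\bar\fb,\eta]\subset\kk\eta$.}
Consider
\[M=\{\eta\in\Der(C)\mid C\eta\subset\bar\fn\}.\]
It is nonzero by Lemmas~\ref{lem:lnd}(b) and~\ref{lem:replicas}(a). It is an ideal of $\bar\fn$, because $f[\xi,\eta]=[\xi,f\eta]-\xi(f)\eta$. Fix $i$ so large that $D\in\fu_i$ and that Lemma~\ref{lem:stab} applies to $\bar\fu_i\subset\bar\fu\subset\Der(K)$.

The module $M$ is a subquotient of $\Der(A)$. So the solvable algebra $\ft\oplus\fu_i$ acts locally finitely on $M$, and $\fu_i$ acts by locally nilpotent operators. By Lie's theorem there is a common eigenvector $\eta\in M$, and it commutes with $\bar\fu_i$. Hence $[\bar\fu,\eta]=0$ and $[\bar\fb,\eta]\subset\kk\eta$.

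Let $C_0\subset C$ be the algebra of constants of $\fu$. By the choice of $i$ we have $C_0=A^{U_i}$. It is spanned by $\ft$-eigenvectors. For each such eigenvector $f$, the line $\kk f\eta\subset\bar\fn$ is normalized by $\bar\fb$. So $C_0\eta\subset\bar\fb$ by Step 1. Since $\eta$ preserves $C_0$, Lemma~\ref{lem:module} shows that $\eta(C_0)=0$.

As $\eta\in\bar\fb$, it is locally finite on $C$. Each nonzero eigenspace of $\eta$ is $\fu_i$-stable, so it contains a nonzero element of $C_0$. Therefore $0$ is the only eigenvalue, and $\eta$ is an LND.

\smallskip
\emph{Step 3: $X\simeq\AA^2$.}
Let $C_1=\ker\eta$ and $C_2=\ker\eta^2$. The subspace $C_2\eta\subset\bar\fn$ is a metabelian subalgebra, since $[C_2\eta,C_2\eta]\subset C_1\eta$. It is normalized by $\bar\fb$, so $C_2\eta\subset\bar\fb$ by Step 1. Take $y\in C_2\setminus C_1$. For $f\in C_1$ the derivation $\theta=fy\eta$ is locally finite, and $\theta(y)=f\eta(y)y$. By \eqref{eq:eigen}, $f\eta(y)\in\kk$. It follows that $C_1=\kk$.

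Consequently, $C$ has transcendence degree $1$, $\dim X=2$, and $A^{U_i}=C_0=\kk$. A unipotent group acting on an affine variety without non-constant regular invariants has a dense orbit. Its orbits are closed and isomorphic to affine spaces, see \cite{PV94}. Hence $X\simeq\AA^2$.
\end{proof}

\section{Borel subgroup schemes and Borel subalgebras}\label{sec:5}
We prove Theorem~\ref{thm:C} in a slightly more general form, where the ambient group need not be reduced.

\begin{defis}\label{def:scheme}
A \emph{group ind-scheme} $\bG=\varinjlim\bG_m$ is a group functor on commutative $\kk$-algebras which is the union of a sequence of affine schemes of finite type, each closed in the next. Every affine ind-group defines one. A subfunctor is \emph{closed} if it meets each $\bG_m$ in a closed subscheme. We let $\Lie(\bG)=\varinjlim T_e\bG_m$.

We call $\bG$ \emph{connected} if the ind-group $\bG_\red=\varinjlim(\bG_m)_\red$ is connected. We call $\bG$ \emph{solvable} if the groups $\bG(S)$ are solvable of bounded derived length. A \emph{Borel subgroup scheme} of $\bG$ is a maximal connected solvable closed subgroup functor.
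\end{defis}

The identity component of $\bG_\red$ is open and closed \cite[Proposition~2.2.1]{FK18}. It therefore supports an open and closed connected subgroup $\bG^\circ\subset\bG$ with the same Lie algebra.

By a \emph{test algebra} we mean a finite dimensional local $\kk$-algebra $S$, and $\fm$ denotes its maximal ideal. For schemes of finite type, inclusions of closed subschemes and equalities of morphisms can be checked on test algebras. Part (a) of the next lemma is classical formal Lie theory, cf. \cite{Car62}.

\begin{lem}\label{lem:formal}
Let $\bH$ and $\bH'$ be closed subgroups of $\bG$.
\begin{enumerate}
\item[$(a)$] For a test algebra $S$ we have $\bH(S)=\bH(\kk)\ltimes\exp(\fm\otimes\Lie(\bH))$, where the second factor carries the Campbell--Hausdorff group law.
\item[$(b)$] If $\bH(\kk)\subset\bH'(\kk)$ and $\Lie(\bH)\subset\Lie(\bH')$, then $\bH\subset\bH'$.
\item[$(c)$] A connected $\bH$ is solvable if and only if $\Lie(\bH)$ is.
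\end{enumerate}
\end{lem}

\begin{proof}
The distributions supported at $e$ on the schemes $\bH\cap\bG_m$ form a Hopf algebra $\mathcal D$, whose space of primitive elements is $\Lie(\bH)$. The kernel of the split surjection $\bH(S)\to\bH(\kk)$ is the set of group-like elements in $1+\fm\otimes\mathcal D$. Since $\fm$ is nilpotent, $\log$ and $\exp$ identify it with the set $\fm\otimes\Lie(\bH)$ of primitive elements in $\fm\otimes\mathcal D$. This gives (a), and (b) follows.

Suppose that $\bH$ is connected and $\Lie(\bH)$ is solvable. Then $\Lie(\bH_\red)$ is solvable, and so is $\bH(\kk)$ by Theorem~\ref{thm:known}(c). By the Campbell--Hausdorff formula, the derived length of $\exp(\fm\otimes\Lie(\bH))$ is at most that of $\Lie(\bH)$. So one identity of solvability holds in $\bH(S)$ for all test algebras $S$, and hence in $\bH$. The converse follows by iterating the fact that the commutator of $1+\varepsilon\xi$ and $1+\varepsilon'\eta$ is $1+\varepsilon\varepsilon'[\xi,\eta]$ when $\varepsilon^2=\varepsilon'^2=0$.
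\end{proof}

\begin{prop}\label{prop:scheme}
Let $\bG$ be a group ind-scheme. The map $\bB\mapsto\Lie(\bB)$ is a $\bG(\kk)$-equivariant bijection from the Borel subgroup schemes of $\bG$ onto the Borel subalgebras of $\Lie(\bG)$. The inverse sends a Borel subalgebra to the identity component of its normalizer.
\end{prop}

\begin{proof}
Let $\fs$ be a Borel subalgebra. Its normalizer
\[\bN(S)=\{g\in\bG(S)\mid\Ad(g^{\pm1})\fs\subset S\otimes\fs\}\]
is a closed subgroup. The algebra $\Lie(\bN)$ is the normalizer of $\fs$ in $\Lie(\bG)$, which equals $\fs$ by maximality. So $\bN^\circ$ is solvable by Lemma~\ref{lem:formal}(c).

Let $\bH$ be a connected closed subgroup with $\Lie(\bH)\subset\fs$. By Lemma~\ref{lem:stable}, $\bH_\red$ normalizes $\fs$. So Lemma~\ref{lem:formal}(b) gives
\begin{equation}\label{eq:contain}
\bH\subset\bN^\circ.
\end{equation}
This applies to any connected solvable closed $\bH\supset\bN^\circ$, because then $\Lie(\bH)=\fs$. Hence $\bN^\circ$ is a Borel subgroup scheme. By \eqref{eq:contain} it is the only one with Lie algebra $\fs$.

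It remains to show that $\Lie(\bB)$ is a Borel subalgebra for every Borel subgroup scheme $\bB$. Let $\fs\supset\Lie(\bB)$ be any solvable subalgebra. By Lemma~\ref{lem:stable}, $\bB(\kk)$ normalizes $\fs$. For test algebras $S$ we obtain solvable groups
\[P(S)=\bB(\kk)\ltimes\exp(\fm\otimes\fs)\subset\bG(S)\]
of bounded derived length, functorial in $S$. Let $\bZ$ be the smallest closed subfunctor of $\bG$ containing all of them.

We claim that if a group word $w$ maps all $P(S)^n$ into a closed subfunctor $\bY$, then it maps $\bZ^n$ into $\bY$. We replace $P$ by $\bZ$ in one variable at a time. Fix values $p$ of the other variables over a test algebra $S'$. The subfunctor
\[S\mapsto\{g\in\bG(S)\mid w(g,p)\in\bY(S\otimes S')\}\]
is closed, as one sees by expanding the equations of $\bY$ in a basis of $S'$. It contains all $P(S)$, so it contains $\bZ$. Taking $S=S'$ and applying the multiplication $S\otimes S\to S$ proves the claim.

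Apply this to $w=g_1g_2^{-1}$ with $\bY=\bZ$, and to an iterated commutator with $\bY=\{e\}$. It follows that $\bZ$ is a solvable closed subgroup. Since $\bB\subset\bZ^\circ$, we get $\bB=\bZ^\circ$ and $\fs\subset\Lie(\bZ)=\Lie(\bB)$.
\end{proof}

This proves Theorem~\ref{thm:C}. The proposition also applies to the functor $S\mapsto\Aut_S(S\otimes A)$, and so to the Borel subalgebras of the full algebra $\Der(A)$.

\begin{cor}\label{cor:red}
Let $\bB$ run over the Borel subgroup schemes of the ind-group $\Aut(X)$.
\begin{enumerate}
\item[$(a)$] $\Lie(\bB_\red)$ is the set of elements of $\Lie(\bB)$ that are $\ad$-finite in $\fg$.
\item[$(b)$] The Borel subgroups of $\Aut(X)$ are the maximal ones among the groups $\bB_\red$.
\item[$(c)$] If $\Aut^\circ(X)$ is not solvable and $X\not\simeq\AA^2$, then $\bB\neq\bB_\red$ for every $\bB$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) One inclusion follows from Theorem~\ref{thm:known}(a). An $\ad$-finite $\delta\in\Lie(\bB)$ is locally finite by Theorem~\ref{thm:A}(a). It is tangent to the stabilizer of $\Lie(\bB)$ in $G_\delta$, so this stabilizer is all of $G_\delta$. By Proposition~\ref{prop:scheme}, $G_\delta\subset\bB_\red$.

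(b) Each $\bB_\red$ is connected and solvable, so it lies in a Borel subgroup \cite{CKRVS26}. Conversely, the Lie algebra of a Borel subgroup $\cB$ lies in a Borel subalgebra \cite[Corollary~2.4]{AZ25}. By \eqref{eq:contain}, $\cB$ lies in some $\bB_\red$, and so equals it.

(c) If $\bB=\bB_\red$, then it is a Borel subgroup whose Lie algebra is a Borel subalgebra. This is excluded by Theorem~\ref{thm:B}(b).
\end{proof}

\section{Conjugacy classes}\label{sec:6}
We now turn to Theorem~\ref{thm:D}.

\subsection{Isomorphisms of Lie algebras}
For $X=Y=\AA^n$, the next proposition holds with a biregular $\phi$ by \cite{Bav17,KR17}. For the full Lie algebras of vector fields, see \cite{Sie96}.

\begin{prop}\label{prop:iso}
Suppose that $\fg_X$ is not solvable, and let $\Phi\colon\fg_X\to\fg_Y$ be an isomorphism of Lie algebras. Then there is a $\kk$-isomorphism $\phi\colon\kk(X)\to\kk(Y)$ such that $\Phi(\xi)=\phi\xi\phi^{-1}$ for all $\xi\in\fg_X$. Moreover, $\Phi$ maps LNDs to LNDs.
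\end{prop}

\begin{proof}
Put $F'=\kk(Y)$. By Theorem~\ref{thm:known}(d), both varieties carry non-equivalent LNDs, so Lemma~\ref{lem:lnd} applies to both.

\smallskip
\emph{Step 1: $\Phi$ and $\Phi^{-1}$ preserve LNDs.}
If $D$ is an LND, then $\ad(\Phi(D))$ is locally nilpotent on $\fg_Y$. By Theorem~\ref{thm:A}(a), $\Phi(D)$ is locally finite. Its semisimple part centralizes $\fg_Y$, so it is zero by Lemma~\ref{lem:lnd}(c). The same argument applies to $\Phi^{-1}$.

\smallskip
\emph{Step 2: for each LND $D$ there is an algebra homomorphism $\phi_D\colon C_D\to F'$ with $\Phi(fD)=\phi_D(f)\Phi(D)$.}
For $f,g\in C_D$ and $\xi\in\Der(A)$, a direct computation gives
\[\ad(fD)\ad(gD)\xi=fg\,[D,[D,\xi]]-[D,\xi](fg)\,D.\]
The right side depends only on the product $fg$. Hence $\ad(u)\ad(v)=\ad(u')\ad(v')$ on $\fg_Y$, where $u,v,u',v'$ are the images of $fD,gD,fgD,D$ under $\Phi$.

Let $\p$ be an LND of $\cO(Y)$ and $0\ne h\in\ker\p$. Then $h^{2-n}\ad(u)\ad(v)(h^n\p)$ is a polynomial in $n$ in which $n^2$ has the coefficient $u(h)v(h)\p$. So $u(h)v(h)=u'(h)v'(h)$. By polarization, the quadratic form $uv-u'v'$ on the $F'$-space $\Omega_{F'/\kk}$ vanishes on the span of $d(\ker\p)$. This span is the hyperplane annihilated by $\p$. By Lemma~\ref{lem:lnd}(c) there are infinitely many such hyperplanes, so the form is zero. Thus
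\[\Phi(fD)\cdot\Phi(gD)=\Phi(fgD)\cdot\Phi(D)\]
in the symmetric algebra of $\Der(F')$ over $F'$. Taking $f=g$, we see that $\Phi(fD)=\phi_D(f)\Phi(D)$ for some $\phi_D(f)\in F'$. The same identity shows that the linear map $\phi_D$ is multiplicative. Note that $\phi_D$ is injective, and that $\phi_{gD}=\phi_D$ for nonzero $g\in C_D$.

\smallskip
\emph{Step 3: the $\phi_D$ extend to a common embedding $\phi\colon F\to F'$.}
Let $D_1,\ldots,D_N$ be LNDs, let $0\neq f_i\in C_{D_i}$, and put $f_i'=\phi_{D_i}(f_i)$. Since $F=\Frac(R)$, it suffices to prove that the tuples $f=(f_i)$ and $f'=(f_i')$ satisfy the same polynomial relations. For $n\in\ZZ_{\ge0}^N$ put
\[W(n)=[f_N^{n_N}D_N,[\ldots,[f_2^{n_2}D_2,f_1^{n_1}D_1]\ldots]]\in\fg_X.\]

We may replace each $D_i$ by a nonzero replica, and we may insert further LNDs with $f_i=1$. In this way we can arrange that $W(0)\ne0$. Indeed, let $\xi\ne0$ be the bracket built so far, and let $D$ be the next LND. If $\xi\notin K_DD$, then some replica of $D$ does not commute with $\xi$, by Lemma~\ref{lem:lnd}(a). If $\xi\in K_DD$, we first insert an LND $D'$ that does not preserve $C_D$. Then $[D',\xi]$ does not kill $C_D$, so it is not in $K_DD$.

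By the Leibniz rule, $W(n)=f^nQ(n)$, where $f^n=\prod f_i^{n_i}$ and $Q$ is a nonzero polynomial in $n$ with coefficients in $\Der(F)$. Let a polynomial $P=\sum c_\alpha T^\alpha\in\kk[T_1,\ldots,T_N]$ act on sequences by shifts:
\[(P*W)(n)=\sum_\alpha c_\alpha W(n+\alpha)=f^n\sum_\alpha c_\alpha f^\alpha Q(n+\alpha).\]
The last sum is $P(f)Q(n)$ plus terms of degree less than $\deg Q$. Therefore
\[P(f)=0\quad\Longleftrightarrow\quad P^m*W=0\ \text{ for some }m\ge1.\]
By Step 2, $\Phi(W(n))$ is the analogous bracket formed from the $f_i'$ and the $\Phi(D_i)$. So the same criterion holds for $f'$ and $\Phi\circ W$. As $\Phi$ is linear and injective, $P(f)=0$ if and only if $P(f')=0$.

\smallskip
\emph{Step 4: $\phi$ is onto.}
Let $\p=\Phi(D)$ be an LND of $\cO(Y)$ and $0\ne h\in\ker\p$. By Steps 1 and 2 for $\Phi^{-1}$, the derivation $D'=\Phi^{-1}(h\p)$ is an LND proportional to $D$. So $gD'=fD$ for some nonzero $f,g\in C_D=C_{D'}$. Applying $\Phi$ gives $h=\phi(f/g)$. Such elements $h$ generate $F'$ by Lemma~\ref{lem:lnd}(d).

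\smallskip
\emph{Step 5: $\phi$ induces $\Phi$.}
Let $D_0$ be an LND, and put $\gamma_t=\exp(tD_0)$ and $\gamma_t'=\exp(t\Phi(D_0))$. Since $\Ad(\gamma_t)=\exp(t\ad(D_0))$, we have $\Phi\Ad(\gamma_t)=\Ad(\gamma'_t)\Phi$. Applying this to an LND $D$ and to its replica $fD$ gives $\phi(\gamma_tf)=\gamma'_t\phi(f)$. Hence $\phi\gamma_t=\gamma_t'\phi$ on $F$.

For $f\in A$ write $\phi(f)=a/b$ with $a,b\in\cO(Y)$. Then $\gamma_t'(a)=\gamma_t'(b)\phi(\gamma_tf)$ is a polynomial identity in $t$. Its linear term yields $\Phi(D_0)\phi(f)=\phi(D_0f)$. So the required formula holds on the span of the LNDs, which is an ideal of $\fg_X$ by Lemma~\ref{lem:stable}. It follows that for any $\xi\in\fg_X$ the difference $\Phi(\xi)-\phi\xi\phi^{-1}$ commutes with all LNDs of $\cO(Y)$. It vanishes by Lemma~\ref{lem:lnd}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}{\rm(a)}]
If $\fg$ is solvable, then $\Aut^\circ(X)$ is the only Borel subgroup, by Theorem~\ref{thm:known}(c). Otherwise we show that every $\Phi\in\Aut(\fg)$ lies in $\Ad(\Aut(X))$. This suffices, since a Borel subgroup is determined by its Lie algebra.

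Take $\phi$ as in Proposition~\ref{prop:iso}, and let $f\in C_D$ for an LND $D$. Then $\phi(f)^n\Phi(D)\in\Der(A)$ for all $n$. So $\phi(f)$ is integral over $A$, and by normality it lies in $A$, hence in $C_{\Phi(D)}$. The same applies to $\phi^{-1}$. Thus $\phi(R)=R$ and $\phi(\Pi)=\Pi$. By Lemma~\ref{lem:lnd}(d), $\phi$ restricts to an automorphism of
\[\bigcap_{h\in\Pi}R[h^{-1}]=\bigcap_{h\in\Pi}A[h^{-1}]=\cO(X\setminus Z),\]
where $Z\ne X$ is the common zero set of $\Pi$. Since $Z$ is $\Aut(X)$-invariant, it has codimension at least $2$. So $\cO(X\setminus Z)=A$, and $\phi\in\Aut(X)$.
\end{proof}

\subsection{A smooth threefold}
\begin{proof}[Proof of Theorem~\ref{thm:D}{\rm(b)}]
Let $q=xy(x+y)-1$. The only critical value of $q$ is $-1$, and all other fibers of $q$ are smooth irreducible curves of genus one. Hence
\[X=\{(x,y,z,w)\in\AA^4\mid zw=q(x,y),\ z\ne1\}\]
is a smooth affine threefold. Put $S=\kk[z,(z-1)^{-1}]$ and $A_0=S[x,y]$. Then
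\[A=A_0[q/z]\subset A_0[z^{-1}]\quad\text{and}\quad zA\cap A_0=(z,q).\]
The units of $A$ are the $c(z-1)^j$ with $c\in\kk^*$ and $j\in\ZZ$, and they span $S$. So automorphisms preserve $S$, and LNDs kill $S$. Automorphisms also preserve the ideal $zS$, because $z=0$ is the only fiber of $X\to\Spec S$ not isomorphic to $\AA^2$.

We claim that $R=A_0$. Let $D$ be an LND of $A$. For a suitable $m\in\ZZ$, the derivation $z^mD$ preserves $A_0$ and induces an LND $D_0$ of $A_0/zA_0=\kk[x,y]$. Suppose that $a\in C_D\setminus A_0$. Then $z^la\in A_0\setminus zA_0$ for some $l\ge1$, and $z^la\in(z,q)$. So $D_0$ kills a nonzero multiple of $q$. As $\ker D_0$ is factorially closed, $D_0(q)=0$. This is impossible, since the general fiber of $q$ is not rational. Thus $R\subset A_0$. On the other hand, for each nonzero linear form $\ell=\alpha x+\beta y$ the derivation
\[D_\ell=z(\beta\,\p/\p x-\alpha\,\p/\p y)\]
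of $A_0[z^{-1}]$ restricts to an LND of $A$, with kernel $S[\ell]$. This proves the claim.

It follows that each $\psi\in\Aut(X)$ preserves $A_0$, $zA_0$ and $(z,q)$. It induces an automorphism $\psi_0$ of $\kk[x,y]$ with $\psi_0(q)\in\kk^*q$. Comparing critical values gives $\psi_0(q)=q$. So $\psi_0$ permutes $x$, $y$, $x+y$ up to scalars. Therefore it lies in the finite stabilizer $H\subset\GL(2,\kk)$ of the form $xy(x+y)$.

Let $G$ be the group of $S$-automorphisms of $A_0$ that are trivial modulo $z$. Each of them maps $q/z$ into $q/z+A_0$, so $G\subset\Aut(X)$. Only two automorphisms of $S$ preserve $zS$. Hence $G$ is a closed subgroup of finite index, and it contains $\Aut^\circ(X)$. The group $\GL(2,\kk)\subset\Aut_S(A_0)$ normalizes $G$. It acts on $G$ by ind-group automorphisms, because for $\psi\in G$ the element $\psi(w)=q(\psi(x),\psi(y))/z$ depends regularly on $\psi(x)$ and $\psi(y)$. So $\GL(2,\kk)$ acts on $\fg=\Lie(G)$ and permutes the Borel subgroups of $\Aut(X)$.

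By Theorem~\ref{thm:known}(b) there is a Borel subgroup $\cB$ with $\fr_{D_x}\subset\Lie(\cB)$. For $\sigma\in\GL(2,\kk)$ put $\cB_\sigma=\sigma\cB\sigma^{-1}$. The algebras $\Lie(\cB_\sigma)$ lie in one $\Aut(\fg)$-orbit, and $\Lie(\cB_\sigma)\supset\fr_{D_{\sigma(x)}}$. Suppose that $\psi\in\Aut(X)$ conjugates $\cB_\sigma$ to $\cB_\tau$. By the uniqueness in Lemma~\ref{lem:class}, $\psi(S[\sigma(x)])=S[\tau(x)]$. Reducing modulo $z$, we see that the lines $\kk\sigma(x)$ and $\kk\tau(x)$ lie in the same $H$-orbit. Since $H$ is finite, the $\cB_\sigma$ fall into infinitely many conjugacy classes.
\end{proof}

\end{document}
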